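\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\title{Gaussian isoperimetry and the missing factor\\ in Talagrand's convex distance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every product probability measure satisfies the Gaussian isoperimetric inequality for Talagrand's convex distance, once the squared radius is increased by $6$ plus an independent exponential variable of mean $2$. Neither the Gaussian profile nor the mean $2$ can be improved. This determines the largest possible tail of the convex distance, up to an absolute constant factor, for each value of the measure of the set not exceeding $1/2$. For sets of measure $1/2$ the tail has the order of the standard normal tail, which improves Talagrand's bound (1995) by a factor of order $xe^{1.17x}$. As a consequence, the missing factor $1/x$, known for sums of independent random variables, is recovered for convex Lipschitz functions and for self-normalized suprema of nonnegative sums.
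\end{abstract}

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be independent random variables, and put $\xi=(\xi_1,\dots,\xi_n)$. The inequalities of Bernstein \cite{B46} and Hoeffding \cite{Ho63} bound the tail of the sum of the $\xi_i$ by an exponential, which becomes $e^{-x^2/2}$ in the Gaussian limit. The normal tail itself is smaller. If $\Phi$ is the standard normal distribution function, then
\begin{equation}\label{mills}
1-\Phi(x)=M(x)e^{-x^2/2},\qquad\text{where } M(x)\asymp\frac1{1+x}\ \text{ for } x\ge0 .
\end{equation}
The factor $M(x)$ is called the missing factor. For bounded summands it was recovered, in various forms, by Eaton \cite{E74}, Talagrand \cite{Ta95b}, Bentkus \cite{Be04}, Pinelis \cite{P12} and Bentkus and Dzindzalieta \cite{BD15}. Fan, Grama and Liu \cite{FGL15} recovered it under Bernstein's condition, with a matching lower bound.

For nonlinear functions of $\xi$, the basic large deviation bound is the convex distance inequality. Assume that $\xi_i$ takes values in a Polish space $\Omega_i$, and let $\Omega=\Omega_1\times\dots\times\Omega_n$. For a Borel set $A\subset\Omega$ write $\PP(A)=\PP(\xi\in A)$, and define
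\begin{equation}\label{def}
d(\omega,A)=\sup_{c}\ \inf_{\omega'\in A}\ \sum_{i=1}^nc_i\one_{\{\omega_i\ne\omega_i'\}},\qquad D_A=d(\xi,A),
\end{equation}
where the supremum is over $c\in[0,\infty)^n$ with $\sum c_i^2\le1$. Talagrand \cite[Sections 4.1 and 4.2]{Ta95a} proved that $\PP(A)\PP(D_A\ge x)\le e^{-x^2/4}$ and that, for $x\ge\sqrt{2\log(1/\PP(A))}$,
\begin{equation}\label{tal}
\PP(D_A\ge x)\le\exp\Big\{-\frac12\Big(x-\sqrt{2\log(1/\PP(A))}\Big)^2\Big\}.
\end{equation}
Proofs by coupling are due to Marton \cite{M96} and Dembo \cite{D97}.

The convex distance controls every measurable function $f$ such that, for some measurable $c_i\ge0$ and all $\omega,\omega'\in\Omega$,
\begin{equation}\label{lip}
f(\omega)-f(\omega')\le\sum_{i=1}^nc_i(\omega)\one_{\{\omega_i\ne\omega_i'\}},\qquad\sum_{i=1}^nc_i(\omega)^2\le1 .
\end{equation}
Indeed, (\ref{lip}) gives $f(\xi)\le\sup_Af+D_A$. Convex $1$-Lipschitz functions on $[0,1]^n$ satisfy (\ref{lip}), with $c_i$ the absolute values of the coordinates of a subgradient. Under (\ref{lip}) it is also known that
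\begin{equation}\label{mean}
\PP\big(f(\xi)\ge\EE f(\xi)+x\big)\le e^{-x^2/2},\qquad \PP\big(f(\xi)\le\EE f(\xi)-x\big)\le e^{-x^2/2};
\end{equation}
see Marton \cite{M96}, Ledoux \cite{L97}, Samson \cite{S00} and Boucheron, Lugosi and Massart \cite[Chapter 8]{BLM}.

The model for these results is the isoperimetric inequality of Sudakov and Tsirelson \cite{ST78} and Borell \cite{Bo75}. It states that, for a standard Gaussian vector $\xi$ and the Euclidean distance,
\begin{equation}\label{gauss}
\PP\big(\operatorname{dist}(\xi,A)\le x\big)\ge\Phi\big(\Phi^{-1}(\PP(A))+x\big).
\end{equation}
When $\PP(A)=1/2$, this bounds the tail by $1-\Phi(x)$. The bound (\ref{tal}) is larger for two reasons: it lacks the factor $M(x)$, and its argument is shifted by $\sqrt{2\log2}$. To our knowledge, it was not known whether either loss can be removed.

The aim of this paper is to remove both. We show that (\ref{gauss}) holds for the convex distance in every product space, with a correction to the squared radius that does not depend on $n$, on the laws of the $\xi_i$ or on $A$. We also give lower bounds which show that the result is sharp.

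Our approach keeps Talagrand's induction on the number of coordinates, but changes the quantity carried through it. Exponential moments are replaced by the test functions $\min\{1,e^{(R-D_A^2)/2}\}$. These pass through the induction because $e^{-z^2/2}$ is concave on $[-1,1]$, a fact familiar in sequential prediction as the exp-concavity of the square loss \cite{CL06}. The bound carried along is the power function of a Neyman--Pearson test for a Brownian drift. The idea of reaching the Gaussian profile by induction is due to Bobkov \cite{Bob97}, and Gaussian power functions serve as benchmarks for composition in the work of Dong, Roth and Su \cite{DRS22}.

Section \ref{sec2} contains the main results, and Section \ref{sec3} compares them with earlier bounds. Auxiliary results are collected in Section \ref{sec4}. The theorems are proved in Sections \ref{sec5}--\ref{sec7}.

\section{Main results}\label{sec2}

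Throughout, $N$ is a standard normal variable and $\eta$ is an exponential variable with $\PP(\eta>u)=e^{-u/2}$, and $\xi,N,\eta$ are independent. The letter $C$ denotes an absolute constant, which may change from line to line, and $u^+=\max\{u,0\}$. For a Borel set $A$ with $0<\PP(A)<1$ we put
\[
q=-\Phi^{-1}(\PP(A)),\qquad\text{so that}\qquad\PP(A)=1-\Phi(q).
\]

Our main result is the following isoperimetric inequality.

\begin{theorem}\label{th1}
For all $x\ge0$,
\begin{equation}\label{main}
\PP\big(D_A^2\le x^2+6+\eta\big)\ \ge\ \Phi\big(\Phi^{-1}(\PP(A))+x\big).
\end{equation}
\end{theorem}

Equivalently, $D_A^2-6-\eta$ is stochastically smaller than $((N+q)^+)^2$, the squared distance from a standard Gaussian vector to a half-space of measure $\PP(A)$. If $\Omega=[0,1]^n$ and $A$ is convex, then $\operatorname{dist}(\xi,A)\le D_A$. Hence (\ref{main}) also holds for the Euclidean distance to a convex set, for arbitrary independent coordinates in $[0,1]$.

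The next theorem gives bounds in which $\eta$ does not appear.

\begin{theorem}\label{th2}
For all $x\ge\sqrt8$,
\begin{equation}\label{explicit}
\PP(D_A\ge x)\le2\Big(1-\Phi\big(\sqrt{x^2-8}-q\big)\Big),
\end{equation}
and for all $x\ge0$,
\begin{equation}\label{order}
\PP(D_A\ge x)\le C\big(1-\Phi(x-q^+)\big).
\end{equation}
For all $x\ge\max\{2,q\}$,
\begin{equation}\label{radius}
\PP(D_A<x)\ge\Phi\Big(\Phi^{-1}(\PP(A))+x-C\,\frac{\log x}{x}\Big).
\end{equation}
Moreover,
\begin{equation}\label{moment}
\EE D_A^2\le\EE\big((N+q)^+\big)^2+8 .
\end{equation}
\end{theorem}

In particular, $\PP(D_A\ge x)\le C(1-\Phi(x))$ whenever $\PP(A)\ge1/2$. For functions we obtain the following.

\begin{theorem}\label{th3}
Let $f$ satisfy (\ref{lip}), and let $m$ be a median of $f(\xi)$. For all $x\ge0$,
\begin{align}
\PP\big(f(\xi)\ge m+x\big)&\le C\big(1-\Phi(x)\big),\label{f1}\\
\PP\big(f(\xi)\ge\EE f(\xi)+x\big)&\le2e\big(1-\Phi(x)\big),\label{f2}\\
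\PP\big(f(\xi)\le\EE f(\xi)-x\big)&\le C\big(1-\Phi(x)\big),\label{f3}\\
\PP\big(f(\xi)\le m-x\big)&\le Ce^{-x^2/2}.\label{f4}
\end{align}
\end{theorem}

The theorem applies, for example, to $\lambda_{\max}/\sqrt2$, where $\lambda_{\max}$ is the largest eigenvalue of a symmetric matrix whose entries on and above the diagonal are independent and lie in $[0,1]$. In (\ref{f4}) the shift is removed, but we do not know whether the factor $M(x)$ can be added.

The following corollary needs neither boundedness nor moments.

\begin{corollary}\label{cor}
Let $g_{ki}:\Omega_i\to[0,\infty)$, $1\le k\le K$, $1\le i\le n$, be measurable. Put
\[
Z=\max_k\sum_{i=1}^ng_{ki}(\xi_i),\qquad V^2=\max_k\sum_{i=1}^ng_{ki}(\xi_i)^2,
\]
and let $m$ be a median of $Z$. Then $\PP(Z>m+xV)\le C(1-\Phi(x))$ for all $x\ge0$.
\end{corollary}

If $g_{ki}\le1$, then $V^2\le Z$. We thus get $\PP(Z>m+x\sqrt Z)\le C(1-\Phi(x))$, an inequality of Bernstein type for suprema that contains the missing factor.

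We turn to lower bounds. Let $Q(a,x)$ be the supremum of $\PP(D_A\ge x)$ over all $n$, all product measures and all sets with $\PP(A)\ge a$.

\begin{theorem}\label{th4}
(i) For $0<a<1$ and $x>0$, we have $Q(a,x)\ge1-\Phi(\Phi^{-1}(a)+x)$. The supremum of each of the probabilities in (\ref{f1})--(\ref{f4}), over all $n$, all product measures on $[0,1]^n$ and all convex $1$-Lipschitz $f$, is at least $1-\Phi(x)$.

(ii) Theorem \ref{th1} becomes false if $6+\eta$ is replaced by $C_0+\rho\eta$ with $0\le\rho<1$, whatever the constant $C_0$. It also becomes false if $6$ is replaced by a number less than $1$.
\end{theorem}

Together, (\ref{order}) and Theorem \ref{th4} give, for all $0<a\le1/2$ and $x>0$,
\begin{equation}\label{two}
1\ \le\ \frac{Q(a,x)}{1-\Phi\big(\Phi^{-1}(a)+x\big)}\ \le\ C .
\end{equation}
By part (ii), the random term in (\ref{main}) cannot be replaced by a constant if the inequality is to hold for all $A$ and $x$.

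\section{Some comparisons}\label{sec3}

\subsection{Comparison with the inequalities of Talagrand and Marton}

Let $\PP(A)=1/2$. The right-hand side of (\ref{tal}) equals $\frac12e^{x\sqrt{2\log2}}e^{-x^2/2}$. By (\ref{two}), it exceeds the true extremal tail by a factor of order $xe^{x\sqrt{2\log2}}$ as $x\to\infty$. The gain is visible at moderate $x$. For $x=5$, the bound (\ref{tal}) is about $6.7\cdot10^{-4}$, while (\ref{explicit}) is less than $4\cdot10^{-5}$. The same loss occurs when (\ref{tal}) is used to bound either tail of $f(\xi)$ about the median.

The bounds (\ref{f2}) and (\ref{f3}) improve (\ref{mean}) by a factor of order $1/x$. Inequality (\ref{f2}) is the sharper one for all $x\ge2$. Our constant in (\ref{f3}) is large, so that this bound is an improvement only for large $x$.

Marton's coupling gives $\EE D_A^2\le2\log(1/\PP(A))$, and the right-hand side is $q^2+2\log q+O(1)$ as $\PP(A)\to0$. Inequality (\ref{moment}) removes the term $2\log q$, which is the form that the missing factor takes here.

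\subsection{Comparison with the missing factors for sums}

Talagrand \cite{Ta95b} and Fan, Grama and Liu \cite{FGL15} apply the Berry--Esseen theorem under the conjugate measure. For a nonlinear $f$, the conjugate measure is in general not a product measure, and $f(\xi)$ need not be close to normal. Bentkus \cite{Be07} and Pinelis \cite{P06} obtained Gaussian tail bounds for functions with bounded differences by martingale methods. There the weights $c_i$ are constants. For convex functions and for suprema, the dependence of $c_i$ on $\omega$ in (\ref{lip}) is essential.

Our results do not contain those for sums. With constant weights the exponent is $2x^2$, whereas under (\ref{lip}) the exponent $x^2/2$ is optimal by Theorem \ref{th4}. For Rademacher sums, the best constant in front of the normal tail is known \cite{BD15}, and the extremal tail is asymptotic to the normal tail \cite{P12}. We leave open the analogous questions for (\ref{two}).

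\section{Auxiliary results}\label{sec4}

Let $U(\omega,A)$ be the set of $u\in\{0,1\}^n$ for which some $\omega'\in A$ satisfies $\omega_i'=\omega_i$ whenever $u_i=0$. By the separation theorem, $d(\omega,A)$ is the Euclidean distance from the origin to the convex hull of $U(\omega,A)$; see \cite[Section 4.1]{Ta95a}. We set $d(\omega,\emptyset)=\infty$.

The set $U(\omega,A)$ depends only on which coordinate projections of $A$ contain the corresponding projection of $\omega$. Hence $d(\cdot,A)$ is universally measurable, and it is Borel if $A$ is compact. We allow $n=0$, in which case $\Omega$ is one point and $d(\omega,\Omega)=0$.

Write $\Omega=\Omega'\times\Omega_n$. For $A\subset\Omega$ and $y\in\Omega_n$, let $A_y\subset\Omega'$ be the section of $A$ at $y$, and let $A^*\subset\Omega'$ be the projection of $A$.

\begin{lemma}\label{lem1}
Let $A\neq\emptyset$, $\omega\in\Omega'$ and $y\in\Omega_n$. Put $u_0=d^2((\omega,y),A)$, $u_1=d^2(\omega,A_y)$ and $u_2=d^2(\omega,A^*)$. For all $\theta\in[0,1]$,
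\begin{equation}\label{point}
e^{-u_0/2}\ge(1-\theta)\,e^{(\theta^2-u_1)/2}+\theta\,e^{(\theta^2-2\theta-u_2)/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $u\in U(\omega,A_y)$ and $u'\in U(\omega,A^*)$, then $(u,0)$ and $(u',1)$ belong to $U((\omega,y),A)$. Convexity of the squared norm gives Talagrand's inequality
\[
u_0\le(1-z)u_1+zu_2+z^2,\qquad0\le z\le1,
\]
where only $z=1$ is used if $A_y$ is empty. Since $u_1\ge u_2$, we may take $z=\min\{(u_1-u_2)/2,1\}$. This yields
\[
u_1\ge u_0+z^2,\qquad u_2\ge u_0+z^2-2z .
\]
The right-hand side of (\ref{point}) is therefore at most $e^{-u_0/2}h(z)$, where
\[
h(z)=(1-\theta)\,e^{(\theta^2-z^2)/2}+\theta\,e^{((1-\theta)^2-(1-z)^2)/2}.
\]
The function $h$ is concave on $[0,1]$, and $h(\theta)=1$, $h'(\theta)=0$. Thus $h(z)\le1$.
\end{proof}

\begin{lemma}\label{lem2}
For every compact $A$, we have $\EE e^{-D_A^2/2}\ge\sqrt{\PP(A)}$.
\end{lemma}

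\begin{proof}
We use induction on $n$. The cases $n=0$ and $\PP(A)=0$ are trivial. Put $a_0=\PP(A^*)$ and $a_y=\PP(A_y)\le a_0$. For fixed $y$, choose $\theta\in[0,1]$ by $e^{-\theta}=\max\{\sqrt{a_y/a_0},e^{-1}\}$. Then $(1-\theta)\sqrt{a_y}=(1-\theta)e^{-\theta}\sqrt{a_0}$. Lemma \ref{lem1}, the induction hypothesis and the inequality $e^{\theta^2/2}\ge\cosh\theta$ give
\[
\EE\big[e^{-D_A^2/2}\,\big|\,\xi_n=y\big]\ge\sqrt{a_0}\,e^{\theta^2/2-\theta}\ge\sqrt{a_0}\,\frac{1+e^{-2\theta}}2\ge\frac{a_0+a_y}{2\sqrt{a_0}} .
\]
Integrating over $y$, we get the lower bound $(a_0+\PP(A))/(2\sqrt{a_0})\ge\sqrt{\PP(A)}$.
\end{proof}

We now construct the function to be carried through the induction. For $t\ge0$ put
\[
L_t=\frac\eta2-\log2+tN+\frac{t^2}2,\qquad w(v,t)=\PP(L_t\ge v),\qquad a(v,t)=\EE\big[e^{-L_t}\one_{\{L_t\ge v\}}\big].
\]
Note that $\EE e^{-L_t}=1$. For $t>0$, the density of $L_t$ is
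\begin{equation}\label{dens}
p(v,t)=\frac12\,e^{t^2-v}\,\Phi\Big(\frac{v+\log2}t-\frac{3t}2\Big),
\end{equation}
and $a(\cdot,t)$ and $w(\cdot,t)$ are decreasing diffeomorphisms of $\mathbf R$ onto $(0,1)$. Define $W$ by
\[
W(a(v,t),t)=w(v,t),\qquad W(0,t)=0,\qquad W(1,t)=1 .
\]
For $t=0$ and $v\ge-\log2$, we have $w=e^{-v}/2$ and $a=e^{-2v}/4$. Thus $W(a,0)=\sqrt a$.

\begin{lemma}\label{lem3}
(i) The function $W(\cdot,t)$ is increasing and concave, $W(a,t)\to\sqrt a$ as $t\to0$, and
\begin{equation}\label{np}
W(a,t)\ge\Phi\big(\Phi^{-1}(a)+t\big).
\end{equation}
(ii) Let $0<t_2<t_0<t_1$ and $a_0,a_1\in(0,1)$, and assume that $W(a_1,t_1)=W(a_0,t_2)$. Then
\begin{gather}
\partial_tW(a_1,t_1)\ge\partial_tW(a_0,t_2)>0,\label{wt}\\
\log\frac{\partial_aW(a_1,t_1)}{\partial_aW(a_0,t_0)}\le t_0(t_0-t_2)+t_1^2-t_0^2.\label{wa}
\end{gather}
\end{lemma}

\begin{proof}
(i) Since $\partial_vw=-p$ and $\partial_va=-e^{-v}p$, we have $\partial_aW=e^v$. This is positive and decreasing in $a$. The limit as $t\to0$ follows from the pointwise convergence of the monotone functions $a(\cdot,t)$ and $w(\cdot,t)$.

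By the Neyman--Pearson lemma, every event $E$ with $\EE[e^{-L_t}\one_E]=a$ satisfies $\PP(E)\le W(a,t)$. The choice $E=\{N\ge-\Phi^{-1}(a)-t\}$ gives (\ref{np}).

(ii) Put $s=-\partial_v\log p$. We have $(\log\Phi)'>0$ and $-1\le(\log\Phi)''\le0$; the latter holds because $1+(\log\Phi)''(z)$ is the variance of $N$ given $N\le z$. Hence (\ref{dens}) implies
\begin{equation}\label{sb}
s\le1,\qquad0\le\partial_vs\le t^{-2}.
\end{equation}
The variable $L_t$ has the law, at time $t^2$, of a Brownian motion with drift $1/2$ started at $L_0$. Therefore $\partial_tp=t(\partial_v^2p-\partial_vp)$. Integrating in $v$, we find
\[
\partial_tw=tp(1+s),\qquad\partial_ta=te^{-v}ps .
\]
Thus the curves $v(t)$ on which $w$ is constant satisfy $v'=t(1+s)$, and those on which $a$ is constant satisfy $v'=ts$. Differentiating $w$ along a curve of the second kind gives $\partial_tW=tp>0$. Along a curve of the first kind,
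\[
\frac d{dt}\log p=t(s^2-\partial_vs+s)-ts(1+s)=-t\,\partial_vs\ge-\frac1t .
\]
So $tp$ is nondecreasing along such a curve, which proves (\ref{wt}).

Let $v_1(t)$ and $v_0(t)$ be the curves of constant $w$ and of constant $a$ that pass through the point corresponding to $(a_0,t_2)$. The left-hand side of (\ref{wa}) is $v_1(t_1)-v_0(t_0)$. The difference $\Delta=v_1-v_0$ vanishes at $t_2$. By (\ref{sb}), it solves $\Delta'=t+b(t)\Delta$ with $0\le b(t)\le1/t$. Hence $\Delta\ge0$ and $(\Delta/t)'\le1$ for $t\ge t_2$, so that $\Delta(t_0)\le t_0(t_0-t_2)$. Finally, $v_1'\le2t$ gives $v_1(t_1)-v_1(t_0)\le t_1^2-t_0^2$. Adding the two bounds proves (\ref{wa}).
\end{proof}

The parameter $t$ will be slightly smaller than $\sqrt R$, where $R$ is the squared radius. Put $\psi(R)=0$ for $0\le R\le1$. For $R\ge1$, define $\gamma=\gamma(R)\ge\sqrt{10}$ and $\psi(R)$ by
\[
R=6+\frac{\gamma^2}4-\frac{75}{\gamma^2},\qquad\psi(R)=\frac\gamma2-\frac{50}{\gamma^3}.
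\]
Both expressions increase with $\gamma$, and they equal $1$ and $0$ at $\gamma=\sqrt{10}$. Direct calculation gives, for $R>1$,
\begin{equation}\label{psi}
\psi'=\frac1\gamma,\qquad(\psi^2)'=1-\frac{100}{\gamma^4},\qquad0<(\gamma^2)'\le4,\qquad R-\psi^2=6-\frac{25}{\gamma^2}-\frac{2500}{\gamma^6}\le6 .
\end{equation}

\begin{lemma}\label{lem4}
Let $0<\theta<1$, $R_0=R$, $R_1=R+\theta^2$ and $R_2=R-2\theta+\theta^2$, and assume that $R_2>1$. With $t_j=\psi(R_j)$ and $\gamma_j=\gamma(R_j)$,
\begin{equation}\label{clock}
t_0(t_0-t_2)+t_1^2-t_0^2\le\log\Big(1+\frac\theta{1-\theta}\,\frac{\gamma_2}{\gamma_1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\gamma_2^{-2}\le1/10$ and $\kappa=100\gamma_1^{-4}$. Since $R_1-R_2=2\theta$, (\ref{psi}) gives $\gamma_1^2\le\gamma_2^2(1+8\delta\theta)$. Hence
\[
\frac{\gamma_2}{\gamma_1}\ge1-4\delta\theta,\qquad\sqrt\kappa\ge\frac{10\delta}{1+4\theta/5}.
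\]
By (\ref{psi}) again, the left-hand side of (\ref{clock}) is
\[
\frac{t_0^2-t_2^2}2+(t_1^2-t_0^2)+\frac{(t_0-t_2)^2}2\le(1-\kappa)\Big(\theta+\frac{\theta^2}2\Big)+\frac\delta2(2\theta-\theta^2)^2 .
\]
By concavity of the logarithm, the right-hand side is at least
\[
\frac{\gamma_2}{\gamma_1}\log\frac1{1-\theta}\ge(1-4\delta\theta)\Big(\theta+\frac{\theta^2}2+\frac{\theta^3}3\Big).
\]
Subtracting and dividing by $\theta$, we see that it suffices to prove
\[
\kappa\Big(1+\frac\theta2\Big)+\frac{\theta^2}3\ge\delta\theta\Big(6+\frac{11}6\theta^2\Big).
\]
The right-hand side is at most $\frac{47}6\delta\theta$. By the arithmetic--geometric mean inequality, the left-hand side is at least
\[
\frac{20}{\sqrt3}\,\frac{\sqrt{1+\theta/2}}{1+4\theta/5}\,\delta\theta\ \ge\ \frac{50\sqrt2}9\,\delta\theta,
\]
because the second fraction decreases in $\theta$. It remains to note that $50\sqrt2/9>7.85>47/6$.
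\end{proof}

For $R\ge0$ write $W_R(a)=W(a,\psi(R))$. The next lemma is the one-coordinate inequality on which Theorem \ref{th1} rests.

\begin{lemma}\label{lem5}
Let $R>1$ and $0<a_0\le1$. There is an affine function $\ell$ with the following property. For each $a\in[0,a_0]$ there is $\theta\in[0,1]$ such that
\begin{equation}\label{key}
W_R(a)\ \le\ \ell(a)\ \le\ (1-\theta)\,W_{R+\theta^2}(a)+\theta\,W_{R-2\theta+\theta^2}(a_0).
\end{equation}
\end{lemma}

\begin{proof}
If $a_0=1$, take $\ell=1$ and $\theta=1$. Otherwise let $\lambda=W_R'(a_0)$, and let $\ell(a)=W_R(a_0)+\lambda(a-a_0)$ be the tangent at $a_0$. The first inequality follows from concavity.

We use the notation of Lemma \ref{lem4}. Let $\theta_0$ be the supremum of the $\theta\in[0,1]$ for which $R_2>1$. For $0\le\theta<\theta_0$, define smooth functions $g(\theta)$ and $\alpha(\theta)$ by
\[
g(\theta)=W(a_0,t_2)=W(\alpha(\theta),t_1).
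\]
Then $\alpha(0)=a_0$ and $g(0)=\ell(a_0)$. For $\theta>0$, differentiation and (\ref{wt}) give
\begin{gather*}
g'=-\frac{2(1-\theta)}{\gamma_2}\,\partial_tW(a_0,t_2)<0,\\
\partial_aW(\alpha,t_1)\,\alpha'=g'-\frac{2\theta}{\gamma_1}\,\partial_tW(\alpha,t_1)\le g'\Big(1+\frac\theta{1-\theta}\,\frac{\gamma_2}{\gamma_1}\Big).
\end{gather*}
In particular $\alpha'<0$. By (\ref{wa}) and Lemma \ref{lem4},
\[
\partial_aW(\alpha,t_1)\le\lambda\Big(1+\frac\theta{1-\theta}\,\frac{\gamma_2}{\gamma_1}\Big).
\]
It follows that $\lambda\alpha'\le g'$. Integrating, we obtain
\begin{equation}\label{int}
\ell(\alpha(\theta))\le g(\theta),\qquad0\le\theta<\theta_0 .
\end{equation}

Let $\alpha_*$ be the limit of $\alpha(\theta)$ as $\theta\uparrow\theta_0$. If $\alpha_*<a\le a_0$, choose $\theta$ with $\alpha(\theta)=a$. The right-hand side of (\ref{key}) then equals $g(\theta)$, and (\ref{int}) applies.

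If $a\le\alpha_*$, choose $\theta=1$, so that the right-hand side of (\ref{key}) is $W_{R-1}(a_0)$. This is the limit of $g(\theta)$ as $\theta\uparrow\theta_0$. Indeed, $t_2\to\psi(R-1)$, since either $\theta_0=1$, or else $t_2\to0$ and $R-1<1$. Hence $W_{R-1}(a_0)\ge\ell(\alpha_*)\ge\ell(a)$ by (\ref{int}).
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec5}

Put $\chi_R(u)=\min\{1,e^{(R-u)/2}\}=\PP(u\le R+\eta)$. We claim that, for every compact $A$ and every $R\ge0$,
\begin{equation}\label{claim}
\EE\chi_R(D_A^2)\ge W_R(\PP(A)).
\end{equation}
For $R\le1$ this follows from Lemma \ref{lem2}, since $\chi_R(u)\ge e^{-u/2}$ and $W_R(a)=\sqrt a$. For $R>1$ we use induction on $n$. The cases $n=0$ and $\PP(A)=0$ are trivial.

In the notation of Lemma \ref{lem1}, for every $\theta\in[0,1]$,
\[
\chi_R(u_0)\ge(1-\theta)\,\chi_{R+\theta^2}(u_1)+\theta\,\chi_{R-2\theta+\theta^2}(u_2).
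\]
Indeed, the right-hand side is at most $1$, and by (\ref{point}) it is at most $e^{(R-u_0)/2}$. Both new indices are nonnegative, and the sets $A_y$ and $A^*$ are compact. With $a_0=\PP(A^*)$ and $a_y=\PP(A_y)\le a_0$, the induction hypothesis gives
\[
\EE\big[\chi_R(D_A^2)\,\big|\,\xi_n=y\big]\ge(1-\theta)\,W_{R+\theta^2}(a_y)+\theta\,W_{R-2\theta+\theta^2}(a_0).
\]
By Lemma \ref{lem5}, a suitable choice of $\theta$ makes the right-hand side at least $\ell(a_y)$, where $\ell$ does not depend on $y$. Since $\ell$ is affine, integration over $y$ yields
\[
\EE\chi_R(D_A^2)\ge\ell(\PP(A))\ge W_R(\PP(A)).
\]
This proves (\ref{claim}).

Now take $R=x^2+6$. Then $\psi(R)\ge x$ by (\ref{psi}), and (\ref{main}) follows from (\ref{claim}) and (\ref{np}). For a general Borel set $A$, apply the result to compact sets $K\subset A$ with $\PP(K)\to\PP(A)$, and use $D_A\le D_K$. \qed

\section{Proofs of Theorems \ref{th2}--\ref{th3} and Corollary \ref{cor}}\label{sec6}

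We use two elementary facts. The hazard rate $\Phi'/(1-\Phi)$ is increasing, and (\ref{mills}) implies
\begin{equation}\label{shift}
1-\Phi\big(\sqrt{x^2-9}\big)\le C\big(1-\Phi(x)\big),\qquad x\ge4 .
\end{equation}

\subsection{Proof of Theorem \ref{th2}}

Let $r>0$ and $x^2\ge6+r$. If $D_A\ge x$ and $\eta<r$, then $D_A^2>x^2-r+\eta$. By independence and Theorem \ref{th1},
\begin{equation}\label{gen}
(1-e^{-r/2})\,\PP(D_A\ge x)\le1-\Phi\big(\sqrt{x^2-6-r}-q\big).
\end{equation}
The choice $r=2$ gives (\ref{explicit}).

Inequality (\ref{order}) is trivial for $x\le4$. For $x\ge4$, replace $q$ by $q^+$ in (\ref{explicit}). Since the hazard rate is increasing, the ratio of $1-\Phi(\sqrt{x^2-8}-u)$ to $1-\Phi(x-u)$ is nonincreasing in $u$. At $u=0$ it is bounded, by (\ref{shift}). This proves (\ref{order}).

Next, let $x\ge q$ exceed a large absolute constant. Take $r=2\log x$ in (\ref{gen}), and put $x'=\sqrt{x^2-6-2\log x}$. Then $x'-q\ge-1$. The hazard rate is bounded away from zero on $[-2,\infty)$, and so
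\begin{equation}\label{logx}
\PP(D_A\ge x)\le\frac{1-\Phi(x'-q)}{1-1/x}\le1-\Phi\Big(x'-q-\frac Cx\Big).
\end{equation}
Since $x-x'\le C(\log x)/x$, this gives (\ref{radius}). For bounded $x\ge2$, (\ref{radius}) follows from $\PP(D_A<x)\ge\PP(A)$ if $C$ is large enough.

Finally, (\ref{moment}) follows from the stochastic ordering stated after Theorem \ref{th1}, because $\EE\eta=2$. \qed

\subsection{Proofs of (\ref{f1}), (\ref{f3}), (\ref{f4}) and Corollary \ref{cor}}

We may assume that $x$ exceeds a large absolute constant. The cases in which the set $A$ below has measure $0$ or $1$ are trivial. Recall that $f(\xi)\le\sup_Af+D_A$.

Inequality (\ref{f1}) is (\ref{order}) applied to $A=\{f\le m\}$.

For (\ref{f3}), take $A=\{f\le\EE f(\xi)-x\}$. Then $x\le\EE D_A$, and (\ref{moment}) gives $x^2\le(q^+)^2+9$. Hence $\PP(A)=1-\Phi(q)\le1-\Phi(\sqrt{x^2-9})$, and (\ref{shift}) applies.

For (\ref{f4}), take $A=\{f\le m-x\}$, so that $\PP(D_A\ge x)\ge1/2$. Either $q>x$, or (\ref{logx}) gives $q\ge x'-C/x$. In both cases $q\ge x/2$ and $q^2\ge x^2-2\log x-C$. Therefore $\PP(A)\le e^{-q^2/2}/q\le Ce^{-x^2/2}$.

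For the corollary, regard $Z$ and $V$ as functions on $\Omega$. If the maximum in $Z(\omega)$ is attained at $k$, then
\[
Z(\omega)-Z(\omega')\le\sum_{i=1}^ng_{ki}(\omega_i)\one_{\{\omega_i\ne\omega_i'\}} .
\]
Thus $Z\le m+VD_A$ for $A=\{Z\le m\}$, and (\ref{order}) completes the proof. \qed

\subsection{Proof of (\ref{f2})}

To get the constant $2e$ we argue directly. We run Marton's coupling \cite{M96} in a random order; a similar averaging over subsets of coordinates appears in Chatterjee \cite{Ch08}. As in \cite{Bob97}, we use the function $I=\Phi'\circ\Phi^{-1}$. It satisfies $I''=-1/I$ and increases on $(0,1/2]$, and $h(u)=I(u)/u$ is decreasing.

Let $g:\Omega\to[\varepsilon,1/2]$ be measurable, with $\varepsilon>0$. We drop the argument $\xi$, and prove that
\begin{equation}\label{cov}
\EE[fg]-\EE f\,\EE g\le I(\EE g).
\end{equation}
For $J\subset\{1,\dots,n\}$, let $g_J$ be the conditional expectation of $g$ given $(\xi_j)_{j\in J}$. Fix an ordering of the indices, and let $J_i$ be the set of predecessors of $i$.

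Let $X$ have density $g/\EE g$ with respect to the law of $\xi$. Given its predecessors, $X_i$ has density $\rho_i=g_{J_i\cup\{i\}}/g_{J_i}$ with respect to the law of $\xi_i$. Given $X$, choose $Y_1,\dots,Y_n$ independently as follows. Put $Y_i=X_i$ with probability $\min\{1,1/\rho_i(X)\}$. Otherwise draw $Y_i$ with density proportional to $(1-\rho_i)^+$, viewed as a function of the $i$th coordinate. Conditionally on the predecessors in both $X$ and $Y$, the variable $Y_i$ has the law of $\xi_i$. So $Y$ has the law of $\xi$, and (\ref{lip}) gives
\[
\EE[fg]-\EE f\,\EE g=\EE g\cdot\EE[f(X)-f(Y)]\le\sum_{i=1}^n\EE\big[g\,c_i\,(1-1/\rho_i)^+\big].
\]

Now order the indices by independent uniform labels in $[0,1]$, and average. For $s\in(0,1)$, let $J$ be a random set, independent of $\xi$, which contains each index independently with probability $s$. Put
\[
g_i^0=g_{J\setminus\{i\}},\qquad g_i^1=g_{J\cup\{i\}},\qquad\theta_i=(1-g_i^0/g_i^1)^+ .
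\]
Conditioning on the label of $i$, we obtain
\begin{equation}\label{rand}
\EE[fg]-\EE f\,\EE g\le\int_0^1\sum_{i=1}^n\EE[g\,c_i\theta_i]\,ds .
\end{equation}
Let $F(s)=\EE I(g_J)$ and $\kappa_i=s\,h(g_i^1)+(1-s)h(g_i^0)$. We use the inequality
\[
c_i\theta_i\le\frac{c_i^2\kappa_i}{2\sqrt{1-s}}+\sqrt{1-s}\,\frac{\theta_i^2}{2\kappa_i}.
\]
Since $\kappa_i$ is the conditional expectation of $h(g_J)$ given $\xi$ and $J\setminus\{i\}$,
\[
\sum_{i=1}^n\EE[g\,c_i^2\kappa_i]\le\EE[g\,h(g_J)]=F(s).
\]
When $\theta_i>0$ we have $\kappa_i\ge h(g_i^1)$. Hence
\[
\EE\Big[g\,\frac{\theta_i^2}{2\kappa_i}\Big]\le\EE\,\frac{\big((g_i^1-g_i^0)^+\big)^2}{2I(g_i^1)}\le\EE\int_{g_i^0}^{g_i^1}\frac{g_i^1-u}{I(u)}\,du=\EE\big[I(g_i^0)-I(g_i^1)\big].
\]
The last step is Taylor's formula, whose linear term has mean zero. The sum over $i$ of the right-hand side is $-F'(s)$. So the integrand in (\ref{rand}) is at most the derivative of $-\sqrt{1-s}\,F(s)$, and the integral is at most $F(0)=I(\EE g)$. This proves (\ref{cov}).

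Let $B=\{f\ge\EE f+x\}$ have probability $b>0$, and define $y$ by $1-\Phi(y)=b/2$. Letting $g\to\frac12\one_B$ in (\ref{cov}), we get
\[
x\le\frac{I(b/2)}{b/2}=\EE[N\mid N\ge y].
\]
The function $\log(1-\Phi)$ is concave and decreasing. By Jensen's inequality,
\[
\log(1-\Phi(x))\ge\EE\big[\log(1-\Phi(N))\,\big|\,N\ge y\big]=\log(b/2)-1,
\]
which is (\ref{f2}). \qed

\section{Proof of Theorem \ref{th4}}\label{sec7}

Let the $\xi_i$ be Bernoulli variables with parameter $\lambda/n$. Let $S$ be their sum and $A=\{S\le j\}$, where $j\ge1$ is an integer. Taking $c_i=\xi_i/\sqrt S$ in (\ref{def}), we find
\begin{equation}\label{ex}
D_A\ge T:=\frac{(S-j)^+}{\sqrt S},
\end{equation}
with $T=0$ if $S=0$. Moreover $T=f(\xi)$, where $f$ is the Euclidean distance to the convex set $\{y\in[0,1]^n:\sum y_i\le j\}$. This $f$ is convex and $1$-Lipschitz.

(i) Take $\lambda=\sqrt n\to\infty$, and let $j$ be the least integer with $\PP(S\le j)\ge a$. By the central limit theorem, $T$ converges in law to $(N+u)^+$, where $u=-\Phi^{-1}(a)$. This gives the lower bound on $Q(a,x)$. The second moments of $T$ are bounded, so $\EE T\to\EE(N+u)^+$. For $u>0$, the medians of $T$ tend to $u$. Letting $u\to\infty$ gives the assertion about (\ref{f1})--(\ref{f4}).

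(ii) It is enough to treat $0<\rho<1$. Suppose that (\ref{main}) holds with $C_0+\rho\eta$ in place of $6+\eta$. Put $k=1/(2\rho)$ and $\beta=1/(1+\rho)$, so that $1/2<\beta<1$ and $k(1-\beta)=\beta/2$. By (\ref{ex}),
\[
\Phi(x-q)\le e^{k(x^2+C_0)}\,\EE e^{-kT^2}.
\]
Letting $n\to\infty$ with $\lambda$ fixed, we get the same inequality for a Poisson variable $S$ of mean $\lambda$, with $q$ defined by $1-\Phi(q)=\PP(S\le j)$.

Fix a small $\varepsilon>0$, and take $j=\lfloor(1-\varepsilon)\lambda\rfloor$ and $x=(1-\beta)q$. Let $\Lambda(v)=v\log v-v+1$. As $\lambda\to\infty$, Stirling's formula gives $q^2/2\sim\lambda\Lambda(1-\varepsilon)$ and
\[
-\frac1\lambda\log\EE e^{-kT^2}\to H:=\min_{1-\varepsilon\le v\le1}\Big\{\Lambda(v)+k\,\frac{(v-1+\varepsilon)^2}v\Big\}.
\]
Since $\beta^2/2+k(1-\beta)^2=\beta/2$, our assumption implies $H\le\beta\Lambda(1-\varepsilon)$.

For $v=1-\varepsilon z$ with $0\le z\le1$, the expression in braces is
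\[
\varepsilon^2\Big(\frac{z^2}2+k(1-z)^2\Big)+\varepsilon^3\Big(\frac{z^3}6+kz(1-z)^2\Big)+O(\varepsilon^4).
\]
The leading term is smallest at $z=\beta$. Also $\Lambda(1-\varepsilon)=\varepsilon^2/2+\varepsilon^3/6+O(\varepsilon^4)$. Therefore
\[
H-\beta\Lambda(1-\varepsilon)=\frac{\beta(1-\beta)(2\beta-1)}6\,\varepsilon^3+o(\varepsilon^3).
\]
This is positive for small $\varepsilon$, a contradiction.

Finally, let $C_0<1$, and choose $x>0$ with $x^2+C_0<1$. Take $n=1$, let $\xi_1$ be a Bernoulli variable with parameter $\delta$, and let $A=\{0\}$. Then $D_A=\xi_1$, and
\[
\PP(D_A^2>x^2+C_0+\eta)\ge\delta\,\PP(\eta<1-x^2-C_0).
\]
On the other hand, $1-\Phi(\Phi^{-1}(1-\delta)+x)=o(\delta)$ as $\delta\to0$. So (\ref{main}) fails with $C_0$ in place of $6$. \qed

\end{document}
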